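\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\renewcommand{\baselinestretch}{1.15}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\1}{\mathbf 1}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\be}{\mathbf e}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Aut}{Aut}
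\DeclareMathOperator{\im}{Im}

\begin{document}

\title{The crossed product host of the vacuum\\ carries all positive energy sectors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We consider the translation action on a local net of $C^*$-algebras in at least three space dimensions, with no continuity assumption on the action. We show that every factorial positive energy representation generates a crossed product host, and we characterize the nets for which a full host exists. Our main theorem is that the host of a pure vacuum carries, up to a shift of energy--momentum, every irreducible positive energy representation which approaches that vacuum at spacelike infinity. The energy shift is at most the mass $m$ of the sector, and this bound is optimal. Thus every charged state of mean energy $E$ is a limit of states of the vacuum sector of mean energy at most $E+m\le 2E$. Only locality and the spectrum condition are used. We assume no mass gap, phase space condition, localization of the charge or finite statistics.
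\end{abstract}

\section{Introduction}

Doplicher, Kastler and Robinson \cite{DKR66} introduced crossed products in order to describe the positive energy representations of a quantum field theory as the representations of one $C^*$-algebra. Their construction needs norm continuous orbit maps, which the usual algebras of field theory do not have. Grundling and Neeb \cite{GN14,GN18} replaced it by the \emph{crossed product host}, which can exist for such singular actions. A covariant representation generates a host exactly when it is a \emph{cross representation}. They verified this property for several systems, notably Fock representations of the Weyl algebra, and asked which other representations used in physics have it \cite[Sect.~10]{GN14}.

Two questions decide whether this programme succeeds for quantum field theory. The first is whether the host exists for a general local theory. The second is which representations it carries. Usually one is given a theory in its vacuum representation, so the host at hand is the algebra $\cC_0$ generated there by products of observables with functions of energy--momentum. One would like to recover the charged sectors from $\cC_0$.

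The second question is a form of an old problem. There are two standard ways to arrive at charged states (cf.\ \cite[Sect.~5]{BF23}). Haag and Kastler \cite{HK64} start from neutral states and move a compensating charge ``behind the moon''. Borchers \cite{Bo65} admits all representations with positive energy. Fell's theorem shows that all states can be approximated by states in a faithful vacuum representation, but it says nothing about the energy this costs. The states which can be approximated with bounded energy form the \emph{energy component} of the vacuum (cf.\ \cite{Ku97} and the references there). The problem is whether a positive energy sector with the right behaviour at infinity can lie outside it.

We answer both questions for an arbitrary local net in $d\ge3$ space dimensions.
\begin{itemize}
\item Every factorial positive energy representation has a pure asymptotic vacuum and is a cross representation. A full crossed product host exists if and only if the vacuum states are equicontinuous (Theorem~\ref{thm:exist}).
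\item The irreducible representations of $\cC_0$, modulo shifts of energy--momentum, are \emph{exactly} the positive energy sectors with the given asymptotic vacuum. A sector of minimal energy $m$ occurs with an energy shift of at most $m$ (Theorem~\ref{thm:main}).
\end{itemize}
So the compensating charge never costs more than the charge it compensates. Every state of mean energy $E$ in such a sector is a weak$^*$ limit of states in the vacuum sector of mean energy at most $E+m$. Moreover, a mass gap $\mu$ in the vacuum sector forces $m\ge\mu/2$ in all the other sectors (Corollary~\ref{cor:moon}). These constants are optimal, and the existence theorem is false for $d\le2$.

Compensating charges have previously been obtained from the existence of conjugate sectors. Conjugates exist for localized charges of finite statistics \cite{DHR}, for particles in massive theories \cite{Fr81,BF82}, and for simple charge classes restricted to a light cone \cite{BR14}. As far as we know, there was no such result for general positive energy representations. Our theorem makes no assumption on the sector, so it includes infraparticle sectors, infrared clouds and infinite statistics.

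The proof is by duality. We show that an inequality $a\le H_0$ between an observable and the vacuum Hamiltonian implies $a\le H+m$ in the charged sector. If it did not, one could build observables in double cones of radius $R$ which detect a state of energy $s$, but respond in the vacuum with probability decaying at a faster exponential rate than $e^{-2\pi Rs}$. We prove that there are no such observables. The exponent is that of the Bekenstein-type bounds in \cite{Lo25,HL25,HLM26}, which concern localized or approximately localized states and wave packets. Those bounds do not cover general sectors, and we do not use them. We borrow three classical ideas: passivity \cite{PW78}, complexified boost orbits \cite{BW75}, and the conversion of locality and a spectral bound into exponential decay by a conformal map \cite{BF82,Fr85}.

The paper is organized as follows. Section~\ref{sec:basic} fixes notation. In Section~\ref{sec:vac} we bound the energy which local operations can extract from a state, and construct the asymptotic vacuum. In Section~\ref{sec:rare} we show that events which are rare in this vacuum are rare in all states of bounded energy. This gives the existence theorem in Section~\ref{sec:exist}. Section~\ref{sec:sharp} contains the sharp estimate and the transfer of energy inequalities, and Section~\ref{sec:main} the main theorem. Examples follow in Section~\ref{sec:ex}, and an appendix contains a lemma on the operator logarithm.

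\section{Basic concepts and notation}\label{sec:basic}

Let $G=\R^{1+d}$, where $d\ge3$ except in Example~\ref{ex:low}. We write $x=(x_0,\bx)$, identify $\bx$ with $(0,\bx)$, and put
\[ |x|:=|x_0|+|\bx|,\qquad p\cdot x:=p_0x_0-\mathbf p\,\bx,\qquad V_+:=\{p\mid p_0\ge|\mathbf p|\}. \]
The \emph{double cones} are the translates of the sets $O_r:=\{x\mid |x|<r\}$. We also use the wedges $W_r:=\{x\mid x_1>r+|x_0|\}$, and put $W_{-\infty}:=G$. For finite $r$, the double cones $O_\ell+(r+\ell)\be_1$ increase to $W_r$ as $\ell\to\infty$. Hence every compact subset of $W_r$ lies in a double cone contained in $W_r$.

\begin{defn}
A \emph{local net} is a unital $C^*$-algebra $\cA$ with a homomorphism $\alpha\colon G\to\Aut(\cA)$ and unital $C^*$-subalgebras $\cA(O)$, indexed by double cones, such that:
\begin{itemize}
\item[(i)] $\cA(O)$ increases with $O$, and the union is dense in $\cA$;
\item[(ii)] $\alpha_x(\cA(O))=\cA(O+x)$;
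\item[(iii)] $\cA(O)$ and $\cA(O')$ commute if $O$ and $O'$ are spacelike separated.
\end{itemize}
No continuity of $\alpha$ is required. The $\cA(O)$ may be von Neumann algebras.
\end{defn}

\begin{defn}
(i) A covariant representation $(\pi,U)$ on $\cH\ne\{0\}$, with $U(x)=e^{iP\cdot x}$ strong operator continuous, is \emph{positive} if $\Spec(U)\subseteq V_+$. We write $H:=P_0$, and $E_s$ for the spectral projection of $H$ for $[0,s]$. For $q\in\R^{1+d}$, the \emph{shift} of $U$ by $q$ is $U^q(x):=e^{iq\cdot x}U(x)$.

(ii) A \emph{vacuum} is an $\alpha$-invariant state $\omega_0$ whose GNS representation $(\pi_0,U_0)$ is continuous on $G$ and positive. We denote its Hilbert space, cyclic vector and Hamiltonian by $\cH_0$, $\Omega$ and $H_0$.

(iii) A positive representation \emph{lies over} a state $\omega_0$ if, for all $A\in\cA$, we have $\pi(\alpha_\by(A))\to\omega_0(A)\1$ weakly as $|\by|\to\infty$. A \emph{sector over} $\omega_0$ is the equivalence class of an irreducible $\pi$ which occurs in such a representation $(\pi,U)$.
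\end{defn}

Positive representations are the covariant $\cL$-representations, in the sense of \cite{GN14}, for the host algebra $\cL:=C_0(V_+)$ of $G$. Put
\[ \cC(\pi,U):=C^*\{\pi(A)f(P)\mid A\in\cA,\ f\in C_0(\R^{1+d})\}. \]
We say that a covariant representation $(\pi',U')$ is \emph{carried by} $\cC(\pi,U)$ if $\pi(A)f(P)\mapsto\pi'(A)f(P')$ defines a representation of $\cC(\pi,U)$. This passes to subrepresentations and direct sums.

We need the following facts from \cite[Thms.~4.5, 5.1, 5.6]{GN14}. A positive representation is \emph{cross} if $\pi(\cA)U_\cL(\cL)\subseteq U_\cL(\cL)\cB(\cH)$, where $U_\cL(f)=f(P)$. This holds if and only if $\cC(\pi,U)$ is a crossed product host. In that case $\pi(\cA)$ and $U(G)$ are multipliers of $\cC(\pi,U)$, and multiplier extension identifies its nondegenerate representations with the positive representations it carries. A \emph{full} host is one which carries all positive representations. It exists if and only if all of them are cross.

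By \cite[Lemma~A.1]{GN14}, an operator $B$ lies in $U_\cL(\cL)\cB(\cH)$ if and only if $x\mapsto U(x)B$ is norm continuous. Since
\begin{equation}\label{eq:U}
\|(U(x)-\1)E_s\|\le s|x|,
\end{equation}
it follows that $(\pi,U)$ is cross if and only if
\begin{equation}\label{eq:cross}
\lim_{x\to0}\|\pi(\alpha_x(A)-A)E_s\|=0\qquad\text{for all } A\in\cA,\ s\ge0.
\end{equation}

Finally, by Borchers' theorem \cite{Bo66}, in a positive representation $\alpha$ is also implemented by a unitary representation $U_1$ with values in $\pi(\cA)''$. Then $U(x)U_1(-x)$ commutes with $\pi(\cA)$ and with $U(G)$. So \emph{if a positive pair $(\pi,U)$ is irreducible, then $\pi$ is irreducible}.

\section{Energy extraction and the asymptotic vacuum}\label{sec:vac}

Fix a positive representation $(\pi,U)$. Put $\cM(O):=\pi(\cA(O))''$, and write $\alpha_x$ also for conjugation by $U(x)$. An operator is \emph{local} if it lies in some $\cM(O)$, and \emph{smooth} if its orbit map is $C^\infty$ in norm. Let $\Psi\in E_s\cH$ be a unit vector and $\omega$ its vector state. The letter $C$ denotes constants which depend only on $d$.

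Let $k$ range over the $2d$ null vectors $(1,\pm\be_j)$, and let $\delta_k=i[P\cdot k,\,\cdot\,]$ be the derivative of $\alpha$ along $k$. We have $0\le P\cdot k\le2H$. A smooth unitary $u$ preserves the domain of $P\cdot k$, and
\[ w_k(u):=i\,\omega(u^*\delta_k(u))=\la\Psi,(P\cdot k)\Psi\ra-\la u\Psi,(P\cdot k)u\Psi\ra\le2s. \]
This is the energy which $u$ extracts from $\Psi$. If $u_1,\dots,u_n$ are smooth unitaries, and each commutes with the small translates of the others, then the Leibniz rule gives
\begin{equation}\label{eq:add}
w_k(u_1\cdots u_n)=w_k(u_1)+\dots+w_k(u_n).
\end{equation}
For $-\infty\le r<\infty$, let $w(r)\in[0,2s]$ be the supremum of $w_k(u)$ over all $k$, all double cones $O\subseteq W_r$ and all smooth unitaries $u\in\cM(O)$.

\begin{lem}\label{lem:grad}
We have $w(r)\to0$ as $r\to\infty$. Moreover, let $A=A^*\in\cM(O_\rho+z)$ be smooth, where $\overline{O_\rho}+z\subseteq W_r$, and let $\|[A,\delta_k(A)]\|\le\Lambda$ for all $k$. Then $f(x):=\omega(\alpha_x(A))$ has the following properties, where $\nabla$ is the spacetime gradient.
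\begin{itemize}
\item[\rm(i)] $|\nabla f(0)|^2\le C\Lambda w(r)$ and $\int_{\R^d}|\nabla f(\by)|^2\,d\by\le C\rho^d\Lambda s$.
\item[\rm(ii)] $f(\infty):=\lim_{|\by|\to\infty}f(\by)$ exists, and $|f(0)-f(\infty)|\le C\rho\,(\Lambda w(r))^{1/2}$.
\item[\rm(iii)] The mean of $f$ over $\{|\by|=\ell\}$ differs from $f(\infty)$ by at most $C\ell^{1-d/2}(\rho^d\Lambda s)^{1/2}$.
\end{itemize}
\end{lem}

\begin{prf@}
\end{prf@}
\begin{proof}
Suppose that $w(r)\not\to0$. Then there are $k$ and $c>0$ such that every $W_r$ contains a double cone supporting a smooth unitary $u$ with $w_k(u)>c$. Any bounded set is spacelike to $W_r$ for large $r$. So we can choose a sequence of such unitaries to which \eqref{eq:add} applies. This gives $nc\le2s$ for all $n$, a contradiction.

(i) We may assume $\Lambda>0$. For real $\theta$, Duhamel's formula gives
\[ w_k(e^{i\theta A})=-\int_0^\theta\omega\big(e^{-itA}\delta_k(A)e^{itA}\big)\,dt\ \ge\ -\theta\,\omega(\delta_k(A))-\tfrac12\theta^2\Lambda. \]
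For a suitable $\theta$ the right hand side is $\omega(\delta_k(A))^2/2\Lambda$. Apply this to the translates of $A$ by finitely many points $\by_n$ of the half space $\R^d_+:=\{y_1\ge0\}$, at mutual distance at least $3\rho$. The product of the resulting unitaries is localized in a double cone in $W_r$. By \eqref{eq:add},
\[ \sum_n\omega\big(\alpha_{\by_n}(\delta_k(A))\big)^2\le2\Lambda w(r). \]
The vectors $k$ span $G$, so $\sum_n|\nabla f(\by_n)|^2\le C\Lambda w(r)$. Taking a single point, or averaging over the translates of the lattice $3\rho\Z^d$, we get
\begin{equation}\label{eq:half}
\sup_{\R^d_+}|\nabla f|^2\le C\Lambda w(r),\qquad\int_{\R^d_+}|\nabla f|^2\,d\by\le C\rho^d\Lambda w(r).
\end{equation}
For $r=-\infty$ the restriction to a half space is unnecessary, and $w(-\infty)\le2s$.

(ii) Since $d\ge3$ and $\nabla f\in L^2(\R^d)$, Sobolev's inequality gives a constant $c$ with $f-c\in L^{2d/(d-2)}(\R^d)$. As $f$ is Lipschitz, it tends to $c$ at infinity. Integrate along the rays in $\R^d_+$ and average over their directions. This gives
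\[ |f(0)-f(\infty)|\le C\int_{\R_+^d}|\nabla f(\by)|\,|\by|^{1-d}\,d\by. \]
Use the first bound in \eqref{eq:half} for $|\by|\le\rho$. For $|\by|>\rho$ use the second bound, the Cauchy--Schwarz inequality and $\int_{|\by|>\rho}|\by|^{2-2d}d\by=C\rho^{2-d}$.

(iii) follows in the same way by integrating along all rays from radius $\ell$ to infinity.
\end{proof}

Fix a smooth probability density $h$ supported in $O_1$. For $\sigma>0$ put $A_\sigma:=\int h(x)\alpha_{\sigma x}(A)\,dx$, a weak integral. If $A\in\cM(O_\rho+z)$ and $\|A\|\le1$, then $A_\sigma\in\cM(O_{\rho+\sigma}+z)$ is smooth. Using \eqref{eq:U}, we have
\begin{equation}\label{eq:smear}
\|[A_\sigma,\delta_k(A_\sigma)]\|\le C/\sigma,\qquad\|E_s\alpha_x(A-A_\sigma)E_s\|\le2s\sigma\quad\text{for all }x.
\end{equation}
Let $m_\ell(A)$ be the mean of $\alpha_\by(A)$ over $\{|\by|=\ell\}$.

We now construct the asymptotic vacuum. For earlier constructions under additional hypotheses see \cite{BF82,BWa92,Dy08}. The use of energy decreasing operators below follows \cite{Bu90,BWa92}.

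\begin{prop}\label{prop:vac}
For every local $A$, the weak limit $\Phi(A):=\lim_{|\by|\to\infty}\alpha_\by(A)$ exists and lies in the centre of $\pi(\cA)''$. It has the following properties.
\begin{itemize}
\item[\rm(i)] $\Phi\circ\alpha_x=\Phi$ for $x\in G$, and $\Phi$ is normal on each $\cM(O)$. For all $s,\rho\ge0$,
\begin{equation}\label{eq:unif}
\lim_{\ell\to\infty}\|E_s(m_\ell(A)-\Phi(A))E_s\|=0,
\end{equation}
uniformly in $z\in G$ and in contractions $A\in\cM(O_\rho+z)$.
\item[\rm(ii)] For every unit vector $\xi$, the state $\la\xi,\Phi(\pi(\cdot))\xi\ra$ extends to a vacuum of $\cA$. Its GNS representation has the form $\theta\circ\pi$, where $\theta$ is a representation of the local operators which is normal on each $\cM(O)$.
\item[\rm(iii)] If $(\pi,U)$ lies over $\omega_0$, then $\omega_0$ is a pure vacuum. Every factorial positive representation lies over a pure vacuum, and the GNS representation of a pure vacuum $\omega_0$ lies over $\omega_0$.
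\end{itemize}
\end{prop}

\begin{proof}
By Lemma~\ref{lem:grad}(ii) and \eqref{eq:smear}, $\omega(\alpha_\by(A))$ converges for every vector $\Psi$ of bounded energy. These vectors are dense, so the weak limit exists. It is central by locality. The convergence, and hence the unital positive map $\Phi$, extend to norm limits of local operators.

(i) Invariance under space translations is clear. For smooth selfadjoint $A$, the function $\partial_0f$ is in $L^2(\R^d)$ and tends to $\omega(\Phi(\partial_0A))$. So $\Phi(\partial_0A)=0$. This gives invariance under time translations for smooth $A$, and by \eqref{eq:smear} for all local $A$. By Lemma~\ref{lem:grad}(iii) and \eqref{eq:smear}, for $0<\sigma\le\rho$ the norm in \eqref{eq:unif} is at most
\[ C\big(s\sigma+\ell^{1-d/2}(\rho^ds/\sigma)^{1/2}\big). \]
This proves \eqref{eq:unif}. Hence on $\cM(O)$ the state $\omega\circ\Phi$ is the norm limit of the normal states $\omega\circ m_\ell$. So $\Phi$ is normal there.

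(ii) Let $\theta$ be the GNS representation of the state $\la\xi,\Phi(\cdot)\xi\ra$ on the norm closure of the local operators. By (i), $\theta$ is normal on each $\cM(O)$. Hence its cyclic vector is cyclic for $\theta(\pi(\cA))$, and the translations are implemented continuously.

For the spectrum condition, let $v$ be an interior point of $V_+$ and let $A$ be local. Put $B=\int g(x)\alpha_x(A)\,dx$, where the Fourier transform $\int g(x)e^{ip\cdot x}dx$ is smooth with compact support in $\{p\cdot v<0\}$. These half spaces cover the complement of $V_+$, so it suffices to show that $\Phi(B^*B)=0$. Every translate of $B$ lowers the positive operator $P\cdot v$ by a fixed amount. So there is an $n$ with
\[ \|\alpha_{\by_n}(B)\cdots\alpha_{\by_1}(B)\Psi\|^2=0\qquad\text{for all }\by_1,\dots,\by_n. \]
Let $\by_n,\dots,\by_1$ tend to infinity in this order. As $\Phi(B^*B)$ is central, we get $\omega(\Phi(B^*B)^n)=0$. Thus $\Phi(B^*B)\Psi=0$ for all $\Psi$ of bounded energy.

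(iii) If $(\pi,U)$ lies over $\omega_0$, then $\Phi$ is scalar by normality, and $\omega_0=\Phi\circ\pi$ is a vacuum. Let $A,B$ be local, with $A$ smooth. Then
\[ \Phi(A^*m_\ell(B)A)=\lim_{|\by|\to\infty}\big\la\alpha_\by(A)\Psi,\ m_\ell(\alpha_\by(B))\,\alpha_\by(A)\Psi\big\ra. \]
The norms $\|H\alpha_\by(A)\Psi\|$ are bounded in $\by$. So the uniformity in \eqref{eq:unif} shows that this tends to $\Phi(A^*A)\Phi(B)$ as $\ell\to\infty$. The vectors $\theta(A)\Omega$ are dense, so $\theta(m_\ell(B))\to\Phi(B)\1$ weakly. Spacelike limits exist in the positive representation $(\pi_0,U_0)$ too, so it lies over $\omega_0$. Therefore $U_0(\by)$ tends weakly to the projection onto $\mathbb C\Omega$. It follows that the pair $(\pi_0,U_0)$ is irreducible, hence so is $\pi_0$.

If $\pi$ is factorial, then $\Phi$ is scalar. If $\pi$ is the GNS representation of a pure vacuum, we identify this scalar by evaluating at $\Omega$.
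\end{proof}

\section{Events which are rare in the vacuum}\label{sec:rare}

We keep the notation of Section~\ref{sec:vac}. Applied to a positive contraction $Y$, Lemma~\ref{lem:grad} is useless in large regions. We apply it instead to the logarithm of a suitable average of $Y$.

\begin{lem}\label{lem:rare}
Let $Y\in\cM(O_\rho+z)$ satisfy $0\le Y\le\1$ and $\omega(\Phi(Y))\le e^{-N}$, where $N\ge1$. Let $\tau>0$, $0<\sigma\le N\tau$ and $\rho':=\rho+5N\tau$, and assume $\overline{O_{\rho'}}+z\subseteq W_r$. Then
\[ \omega(Y)\le C\Big(\frac{\rho'}N\Big(\frac{w(r)}\tau\Big)^{1/2}+\tau\Big(\frac{w(r)}\sigma\Big)^{1/2}+s\sigma+\frac1N\Big). \]
\end{lem}

\begin{proof}
Let $\psi$ be the probability density on $G$ proportional to $\exp(-\sqrt{1+x_0^2+|\bx|^2})$. Then $|\nabla\psi|\le\psi$, and the mass of $\psi$ outside $O_{2N}$ is at most $Ce^{-N}$. Fix $\chi\in C_c^\infty(O_2)$ with $0\le\chi\le1$ and $\chi=1$ on $O_1$. Put
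\[ g(x):=\psi(x)\chi(x/2N),\qquad\overline Y:=\int g(x)\alpha_{\tau x}(Y)\,dx,\qquad B:=e^{-N}\1+\overline Y. \]
Then $B\in\cM(O_{\rho+4N\tau}+z)$ is smooth. Moreover $|\nabla g|\le g+C\psi\,1_{G\setminus O_{2N}}$. As $0\le\alpha_x(Y)\le\1$, this gives
\[ \pm\delta_k(B)\le(C/\tau)\,B. \]
By Lemma~\ref{lem:log}, the smooth operator $A:=\log B$ satisfies $\|[A,\delta_k(A)]\|\le C/\tau$. So Lemma~\ref{lem:grad}(ii) yields
\[ \omega(A)-\omega(\Phi(A))\le C\rho'(w(r)/\tau)^{1/2}. \]
By Jensen's inequality and the invariance and normality of $\Phi$,
\[ \omega(\Phi(A))\le\log\omega(\Phi(B))\le\log2-N. \]
On the other hand, $\log(e^{-N}+y)\ge-N+Ny$ for $y\in[0,1]$ by concavity. Hence $A\ge-N\1+N\overline Y$. Combining these three inequalities,
\[ N\,\omega(\overline Y)\le C\rho'(w(r)/\tau)^{1/2}+1. \]

It remains to compare $Y$ with $\overline Y$. For $x\in O_{4N\tau}$, the operator $\alpha_x(Y_\sigma)$ is localized in a double cone with closure in $W_r$. Lemma~\ref{lem:grad}(i) and \eqref{eq:smear} therefore give
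\[ |\omega(\alpha_x(Y))-\omega(Y)|\le4s\sigma+C|x|(w(r)/\sigma)^{1/2}\qquad\text{for }x\in O_{4N\tau}. \]
Integrating against $g$, we find $\omega(Y)-\omega(\overline Y)\le C\big(e^{-N}+s\sigma+\tau(w(r)/\sigma)^{1/2}\big)$.
\end{proof}

\begin{prop}\label{prop:rare}
{\rm(i)} If $Y\in\cM(O_\rho)$, $0\le Y\le\1$ and $\omega(\Phi(Y))\le e^{-N}$ with $N\ge1$, then
\[ \omega(Y)\le C\big((\rho s/N)^{1/2}+1/N\big). \]
{\rm(ii)} Fix $\eps,\eta>0$. Let $Y_\rho\in\cM(O_\rho+(1+\eps)\rho\,\be_1)$ satisfy $0\le Y_\rho\le\1$ and $\omega(\Phi(Y_\rho))\le e^{-\eta\rho}$ for large $\rho$. Then $\omega(Y_\rho)\to0$ as $\rho\to\infty$.
\end{prop}

\begin{proof}
(i) We may assume $\rho s\le N$. In Lemma~\ref{lem:rare} take $r=-\infty$ and $\tau=\sigma=\rho/N$.

(ii) Take $N=\eta\rho$, $\tau=\eps/(20\eta)$ and a fixed $\sigma>0$. Then $\rho'=(1+\eps/4)\rho$, and we may take $r=\eps\rho/2$. The numbers $\tau$ and $\rho'/N$ do not depend on $\rho$, and $w(r)\to0$. So $\limsup_\rho\omega(Y_\rho)\le Cs\sigma$ for every $\sigma>0$.
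\end{proof}

\section{Crossed product hosts -- existence}\label{sec:exist}

\begin{thm}\label{thm:exist}{\rm(Existence Theorem)}
Let $(\cA,\alpha)$ be a local net in $d\ge3$ space dimensions.
\begin{itemize}
\item[\rm(i)] Every positive representation which lies over a vacuum is cross. In particular, every factorial positive representation is cross.
\item[\rm(ii)] A full crossed product host for $(\alpha,\cL)$ exists if and only if, for every $A\in\cA$,
\begin{equation}\label{eq:equi}
\lim_{x\to0}\ \sup_{\varphi\ \mathrm{vacuum}}\varphi\big((\alpha_x(A)-A)^*(\alpha_x(A)-A)\big)=0.
\end{equation}
This holds in particular if the vacuum is unique.
\item[\rm(iii)] Suppose that $\alpha$ extends to the Poincar\'e group $\cP$, with $\alpha_g(\cA(O))\subseteq\cA(O')$ whenever $gO\subseteq O'$. If a covariant representation of $(\cA,\cP,\alpha)$ restricts to a positive representation lying over a vacuum, then it is cross for $(\alpha,C^*(\cP))$.
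\end{itemize}
\end{thm}

\begin{proof}
It suffices to consider $A\in\cA(O)$ with $\|A\|\le1/2$. For $g$ near the identity of $G$, resp.\ $\cP$, the contractions $D_g:=\pi(\alpha_g(A)-A)$ lie in a fixed $\cM(O_\rho)$. They tend to $0$ strongly as $g\to\1$. By Proposition~\ref{prop:rare}(i), applied to all unit vectors in $E_s\cH$,
\begin{equation}\label{eq:impl}
\|\Phi(D_g^*D_g)\|\to0\quad\Longrightarrow\quad\|D_gE_s\|\to0\ \text{ for all }s.
\end{equation}

(i) Here $\Phi$ is a normal state on $\cM(O_\rho)$. So \eqref{eq:impl} gives \eqref{eq:cross}.

(ii) By Proposition~\ref{prop:vac}(ii), $\|\Phi(D_x^*D_x)\|$ is bounded by the supremum in \eqref{eq:equi}. So \eqref{eq:equi} implies that every positive representation is cross. Conversely, \eqref{eq:equi} follows from \eqref{eq:cross} with $s=0$ in the direct sum of all vacuum representations.

(iii) As in (i), $\|D_gE_s\|\to0$. The canonical map $C^*(G)\to M(C^*(\cP))$ is nondegenerate, so $E_sU(L)\to U(L)$ in norm as $s\to\infty$, for $L\in C^*(\cP)$. Hence $\|D_gU(L)\|\to0$. Thus $g\mapsto U(g)\pi(A)U(L)$ is norm continuous, and \cite[Lemma~A.1]{GN14} applies.
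\end{proof}

\section{Transfer of energy inequalities}\label{sec:sharp}

Proposition~\ref{prop:rare}(ii) says that, spacelike to the origin, no exponential rate of rarity is compatible with detecting $\Psi$. We now transport this to double cones around the origin along a complexified boost orbit. This produces the sharp rate. The orbit is only a curve in the translation group, so no Lorentz covariance is needed.

\begin{prop}\label{prop:sharp}
Let $(\pi,U)$ be positive, $\Psi\in E_s\cH$ a unit vector with state $\omega$, and $n>\pi s$. Suppose that contractions $X_R\in\cM(O_R)$ satisfy $\omega(\Phi(X_R^*X_R))\le e^{-2nR}$ for large $R$. Then $X_R\Psi\to0$ as $R\to\infty$.
\end{prop}

\begin{proof}
Choose $n'<n$ and $K>0$ with $s':=(n'/\pi)\tanh(K/2)>s$.

\emph{Step 1: the far branch.} Put $z(t):=(\sinh t,(1+\cosh t)\be_1)$. On $\overline{O_1}+z(t)$ we have $x_1-|x_0|\ge e^{-|t|}$. So the union of these sets over $|t|\le K$ lies in a double cone $O_\ell+(1+\eps)\ell\,\be_1$ with $\eps>0$. Hence
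\[ Y_R:=\frac1{2K}\int_{-K}^K\alpha_{Rz(t)}(X_R^*X_R)\,dt\ \in\ \cM(O_{\ell R}+(1+\eps)\ell R\,\be_1), \]
and $\omega(\Phi(Y_R))\le e^{-2nR}$. Let $Q_R$ be the spectral projection of $Y_R$ for $(e^{-2n'R},\infty)$. Then $\omega(\Phi(Q_R))\le e^{-2(n-n')R}$, so $Q_R\Psi\to0$ by Proposition~\ref{prop:rare}(ii). Thus $\Psi_R:=(\1-Q_R)\Psi$ satisfies
\begin{equation}\label{eq:PsiR}
\Psi_R\to\Psi,\qquad\la\Psi_R,Y_R\Psi_R\ra\le e^{-2n'R}.
\end{equation}

\emph{Step 2: continuation to the near branch.} On the strip $0\le\im\zeta\le\pi$ consider
\[ x_R(\zeta):=R\,\big(\sinh\zeta,\ (\cosh\zeta-1)\be_1\big). \]
We have $\im x_R(t+iv)=R\sin v\,(\cosh t,\sinh t\,\be_1)\in V_+$. Choose unit vectors $\xi_R$ with $\la\xi_R,X_R\Psi\ra=\|X_R\Psi\|$. By the spectrum condition,
\[ \varphi_R(\zeta):=\la\xi_R,X_R\,e^{iP\cdot x_R(\zeta)}\Psi_R\ra \]
is continuous on the strip, holomorphic inside and bounded by $1$. Since $x_R(t+i\pi)=-Rz(t)$, we have $|\varphi_R(t+i\pi)|\le\|\alpha_{Rz(t)}(X_R)\Psi_R\|$. So \eqref{eq:PsiR} gives
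\begin{equation}\label{eq:top}
\int_{-K}^K|\varphi_R(t+i\pi)|^2\,dt\le2Ke^{-2n'R}.
\end{equation}
The harmonic measure of the point $u+iv$ has on the upper edge the density
\[ \frac{\sin v}{2\pi(\cosh(u-t)+\cos v)}. \]
Fix a complex number $\zeta$ with $y:=\im\zeta>0$. Let $p_R$ be this density for the point $\zeta/R$, and put $\vartheta_R:=\int_{-K}^Kp_R(t)\,dt$. Then $Rp_R(t)\to y/(2\pi(1+\cosh t))$ uniformly on $[-K,K]$. Hence $R\vartheta_R\to(y/\pi)\tanh(K/2)$, and $p_R/\vartheta_R\le c$ on $[-K,K]$ for some constant $c$. By subharmonicity, the bound $|\varphi_R|\le1$, Jensen's inequality and \eqref{eq:top},
\[ \log|\varphi_R(\zeta/R)|^2\le\int_{-K}^Kp_R(t)\log|\varphi_R(t+i\pi)|^2\,dt\le\vartheta_R\big(\log(2Kc)-2n'R\big). \]
Therefore $\limsup_R|\varphi_R(\zeta/R)|\le e^{-s'y}$.

\emph{Step 3: conclusion.} The functions $F_R(\zeta):=\la\xi_R,X_Re^{i\zeta H}\Psi\ra$ are entire, with $|F_R(\zeta)|\le\max(1,e^{-s\im\zeta})$. So they form a normal family. For $\im\zeta>0$ we have $F_R(\zeta)-\varphi_R(\zeta/R)\to0$, because $x_R(\zeta/R)\to(\zeta,0)$, $\Psi_R\to\Psi$ and $\Psi$ has bounded energy. Hence every limit function $F$ satisfies
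\[ |F(\zeta)e^{-is\zeta}|\le1\ \ \text{for }\im\zeta\le0,\qquad|F(\zeta)e^{-is\zeta}|\le e^{-(s'-s)\im\zeta}\ \ \text{for }\im\zeta>0. \]
By Liouville's theorem $F=0$. Thus $\|X_R\Psi\|=F_R(0)\to0$.
\end{proof}

Below, $\pi_0(a)\le H_0$ means that the selfadjoint operator $H_0-\pi_0(a)$ is positive.

\begin{thm}\label{thm:transfer}
Let $(\pi,U)$ be a positive representation lying over $\omega_0$, and let $a=a^*\in\cA$ satisfy $\pi_0(a)\le H_0$. Then for every unit vector $\Psi\in E_s\cH$,
\[ \la\Psi,\pi(a)\Psi\ra\le\la\Psi,H\Psi\ra+s. \]
\end{thm}

\begin{proof}
If $a'$ is a selfadjoint local approximant of $a$, then $a'-\|a-a'\|\1$ also satisfies the hypothesis. So we may assume $a\in\cA(O_r)$. Put
\[ u_t:=e^{it(H-\pi(a))}e^{-itH}. \]
Its Dyson series shows that $u_t\in\cM(O_{r+|t|})$. It also shows that $\theta(u_t)=e^{it(H_0-\pi_0(a))}e^{-itH_0}$, with $\theta$ as in Proposition~\ref{prop:vac}(ii). For a Schwartz function $h$ on $\R$ write $\hat h(\nu):=\int h(t)e^{i\nu t}dt$. We claim that, for every $s\ge0$,
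\begin{equation}\label{eq:claim}
\int h(t)u_t\,dt\ E_s=0\qquad\text{whenever }\hat h\in C_c^\infty((-\infty,-2s)).
\end{equation}

We may assume $\|h\|_1\le1$. Choose $\lambda>2s$ with $\hat h\in C_c^\infty((-\infty,-\lambda))$. Then $h$ is entire and rapidly decreasing in horizontal strips, and $\int|h(t+iy)|\,dt\le c\,e^{-\lambda y}$ for $y\ge0$. Consider the contractions
\[ X_T:=\int h(t)\,u_{T\tanh(t/T)}\,dt\ \in\ \cM(O_{r+T}). \]
They converge strongly to $\int h(t)u_t\,dt$ as $T\to\infty$. We have
\[ \theta(X_T)\Omega=\int h(t)\exp\big(iT\tanh(t/T)(H_0-\pi_0(a))\big)\Omega\,dt. \]
The function $\tanh(t/T)$ maps $0\le\im t<\pi T/2$ into the closed upper half plane, and $H_0-\pi_0(a)\ge0$. So we may move the contour to $\im t=y$ for any $y<\pi T/2$. This gives
\[ \Phi(X_T^*X_T)=\|\theta(X_T)\Omega\|^2\le c^2e^{-\pi\lambda T}. \]
Proposition~\ref{prop:sharp} applies with $R=r+T$ and any $n\in(\pi s,\pi\lambda/2)$. Hence $X_T\Psi\to0$ for $\Psi\in E_s\cH$, which proves \eqref{eq:claim}.

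Now let $\eta>0$ and $\hat h_1\in C_c^\infty((-\infty,-s-\eta))$. We show that $\hat h_1(H-\pi(a))\Psi=0$ for $\Psi\in E_s\cH$. By decomposing $\Psi$ we may assume that its energy lies in $[s_1-\eta/2,s_1]$, where $0\le s_1\le s$. Choose $\gamma\in C_c^\infty((s_1-\eta,\infty))$ equal to $1$ on this interval, and put $j(t):=\frac1{2\pi}\int\gamma(\nu)e^{i\nu t}d\nu$. Then $e^{itH}\Psi=\int j(t-t')e^{it'H}\Psi\,dt'$. Therefore
\[ \hat h_1(H-\pi(a))\Psi=\int h_1(t)u_te^{itH}\Psi\,dt=\int\Big(\int h_1(t)j(t-t')u_t\,dt\Big)e^{it'H}\Psi\,dt'. \]
For each $t'$, the Fourier transform of $t\mapsto h_1(t)j(t-t')$ has compact support in $(-\infty,-s-s_1)\subseteq(-\infty,-2s_1)$. So the integrand vanishes by \eqref{eq:claim}, applied with $s_1$.

Thus the spectral measure of $H-\pi(a)$ in any $\Psi\in E_s\cH$ is supported in $[-s,\infty)$. This gives the assertion.
\end{proof}

\section{The representations of the vacuum host}\label{sec:main}

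Fix a pure vacuum $\omega_0$. By Theorem~\ref{thm:exist}, $\cC_0:=\cC(\pi_0,U_0)$ is a crossed product host. For $c>0$, let $S_c$ be the weak$^*$ closure in $\cA^*$ of the set of states $\varphi\circ\pi_0$, where $\varphi$ is a normal state of $\cB(\cH_0)$ with mean energy $\varphi(H_0)\le c$.

\begin{lem}\label{lem:dual}
Let $\omega$ be a state of $\cA$ and $c>0$.
\begin{itemize}
\item[\rm(i)] If $\omega(a)\le c$ for all $a=a^*\in\cA$ with $\pi_0(a)\le H_0$, then $\omega\in S_c$.
\item[\rm(ii)] If $\omega\in S_c$, then $\omega$ is given by a vector of mean energy at most $c$ in a representation carried by $\cC_0$.
\end{itemize}
\end{lem}

\begin{proof}
(i) Let $b=b^*\in\cA$. The function $v(t):=\sup\{\varphi(\pi_0(b))\mid\varphi\text{ normal state},\ \varphi(H_0)\le t\}$ is finite, concave and nondecreasing on $[0,\infty)$. So there is a $\lambda\ge0$ with $v(t)\le v(c)+\lambda(t-c)$ for all $t\ge0$. For $\lambda'>\lambda$, the element $a:=(b+(\lambda c-v(c))\1)/\lambda'$ then satisfies $\pi_0(a)\le H_0$. Hence $\omega(b)\le v(c)+(\lambda'-\lambda)c$. Letting $\lambda'\downarrow\lambda$ gives $\omega(b)\le v(c)$. As $S_c$ is convex and weak$^*$ closed, the Hahn--Banach theorem yields $\omega\in S_c$.

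(ii) Let $\varphi$ be a weak$^*$ cluster point of the approximating normal states, regarded as states of $M(\cC_0)\subseteq\cB(\cH_0)$. Then $\varphi\circ\pi_0=\omega$, and $\varphi(\min(H_0,n))\le c$ for all $n$. Let $\kappa$ be the GNS representation of $\varphi$, with cyclic vector $\xi$. The positive contractions $F_n:=\1-\min(H_0,n)/n$ lie in $\cC_0$, and $\varphi(F_n)\to1$. So $\xi$ lies in the essential subspace of the ideal $\cC_0$, and $\kappa$ is nondegenerate on $\cC_0$. It therefore defines a covariant representation carried by $\cC_0$. In it $\xi$ gives the state $\omega$, and has mean energy at most $c$ by monotone convergence.
\end{proof}

\begin{thm}\label{thm:main}{\rm(Completeness of the vacuum host)}
Let $\omega_0$ be a pure vacuum of a local net in $d\ge3$ space dimensions.
\begin{itemize}
\item[\rm(i)] Every representation carried by $\cC_0$ is positive and lies over $\omega_0$.
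\item[\rm(ii)] If $(\pi,U)$ is positive and lies over $\omega_0$, then $\pi$ is contained in $\tilde\pi$ for some $(\tilde\pi,\tilde U)$ carried by $\cC_0$.
\item[\rm(iii)] If moreover $\pi$ is irreducible and $m:=\inf\Spec(H)$, then $(\pi,U^q)$ is carried by $\cC_0$ for some $q\in\R^{1+d}$ with $q_0\le m$.
\end{itemize}
Consequently, the equivalence classes of irreducible representations of $\cC_0$, modulo shifts, are in bijection with the sectors over $\omega_0$.
\end{thm}

\begin{proof}
(i) Positivity is clear. Let $A\in\cA(O)$ and $f\in C_c(\R)$. The map $\by\mapsto f(H_0)\pi_0(\alpha_\by(A))f(H_0)$ is norm continuous with values in $\cC_0$. By \eqref{eq:unif}, its spherical means converge in norm to $\omega_0(A)f(H_0)^2$. The same then holds in every representation of $\cC_0$. By Proposition~\ref{prop:vac}, this forces $\Phi(\pi(A))=\omega_0(A)\1$ in that representation.

(ii) Let $s>0$ and let $\Psi\in E_s\cH$ be a unit vector. Apply Theorem~\ref{thm:transfer} and Lemma~\ref{lem:dual} with
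\begin{equation}\label{eq:c}
c:=\la\Psi,H\Psi\ra+s.
\end{equation}
They show that the state of $\Psi$ is given by a vector $\xi$ of mean energy at most $c$ in a representation $(\tilde\pi,\tilde U)$ carried by $\cC_0$. Such $\Psi$ are dense in the unit sphere. So all vector states of $\pi$ are normal for the direct sum of these $\tilde\pi$, and $\pi$ is contained in a multiple of that sum.

(iii) Let $s>m$, choose a unit vector $\Psi\in E_s\cH$, and take $(\tilde\pi,\tilde U)$ and $\xi$ as in (ii). Then $\xi$ lies in the $\pi$-isotypic subspace of $\tilde\pi$. This subspace is $\tilde U$-invariant because $\pi\circ\alpha_x\cong\pi$. Restricting to it, we may assume that $\tilde\pi=\pi\otimes\1$ on $\cH\otimes\cK$. As $\pi$ is irreducible, we then have $\xi=\Psi\otimes\xi'$ and $\tilde U=U\otimes U'$, for a continuous unitary representation $U'$ on $\cK$. For any $p\in\Spec(U)$ we have $\Spec(U')\subseteq V_+-p$. In particular $H'$ is bounded below, and by \eqref{eq:c} its mean value in $\xi'$ is at most $s$. So there is a $q\in\Spec(U')$ with $q_0\le s$.

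Let $Q$ be a $*$-polynomial without constant term in symbols $Af$, where $A\in\cA$ and $f\in C_0(\R^{1+d})$. Choose unit vectors $\xi_j\in\cK$ whose $U'$-spectral supports shrink to $q$. The functions $f$ are uniformly continuous, so for every $\Psi'\in\cH$,
\[ \big\|Q(\tilde\pi,\tilde U)(\Psi'\otimes\xi_j)-(Q(\pi,U^q)\Psi')\otimes\xi_j\big\|\to0. \]
Hence $\|Q(\pi,U^q)\|\le\|Q(\tilde\pi,\tilde U)\|\le\|Q(\pi_0,U_0)\|$ for all $Q$. This means that $(\pi,U^q)$ is carried by $\cC_0$.

The set of all $q$ with this property is closed, since $q\mapsto Q(\pi,U^q)$ is norm continuous. It is contained in $V_+-p$, so its intersection with $\{q_0\le s\}$ is compact. We have shown that this intersection is nonempty for every $s>m$. It is therefore nonempty for $s=m$.

For the last assertion, an irreducible representation of $\cC_0$ gives an irreducible positive pair $(\pi,U)$. So $\pi$ is irreducible (Section~\ref{sec:basic}), and it defines a sector over $\omega_0$ by (i). Every sector occurs by (iii). By Schur's lemma, two implementing groups for the same irreducible $\pi$ differ by a shift.
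\end{proof}

Every irreducible positive representation lies over some pure vacuum by Proposition~\ref{prop:vac}(iii). So the theorem accounts for all of them.

\begin{cor}\label{cor:moon}
Let $(\pi,U)$ be an irreducible positive representation over $\omega_0$, and $m:=\inf\Spec(H)$.
\begin{itemize}
\item[\rm(i)] If $a=a^*\in\cA$ and $\pi_0(a)\le H_0$, then $\pi(a)\le H+m\1$.
\item[\rm(ii)] Every $\pi$-normal state of finite mean energy $E$ is a weak$^*$ limit of $\pi_0$-normal states of mean energy at most $E+m\le2E$.
\item[\rm(iii)] For $\eps>0$, every $\pi$-normal state with energy in $[0,s]$ is a weak$^*$ limit of $\pi_0$-normal states with energy in $[0,s+m+\eps]$.
\item[\rm(iv)] If $\Spec(H_0)\subseteq\{0\}\cup[\mu,\infty)$ with $\mu>0$, and $\pi\not\cong\pi_0$, then $m\ge\mu/2$.
\end{itemize}
\end{cor}

\begin{proof}
Let $q$ be as in Theorem~\ref{thm:main}(iii).

(i) For real $f\in C_c(\R)$, the operator $f(H_0)(H_0-\pi_0(a))f(H_0)$ is a positive element of $\cC_0$. So $f(H+q_0)(H+q_0-\pi(a))f(H+q_0)\ge0$. Vectors of bounded energy form a core, hence $\pi(a)\le H+q_0\1$.

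(ii) If $E>0$, apply (i) and Lemma~\ref{lem:dual}(i). If $E=0$, the state is $\alpha$-invariant, hence equal to $\omega_0$.

(iii) Via $(\pi,U^q)$ the state defines a state of $\cC_0$. This is a weak$^*$ limit of normal states $\varphi_i$ of $\cB(\cH_0)$. Choose a real $f\in C_c(\R)$ equal to $1$ on $[0,s+m]$ and vanishing beyond $s+m+\eps$. After normalization, the functionals $\varphi_i(f(H_0)\pi_0(\cdot)f(H_0))$ are the required approximants.

(iv) We have $\Spec(H+q_0)\subseteq\Spec(H_0)$. If it contained the isolated point $0$, there would be a $U^q$-invariant unit vector. Its state would be $\alpha$-invariant, hence equal to $\omega_0$, so that $\pi\cong\pi_0$. Therefore $\mu\le m+q_0\le2m$.
\end{proof}

Conversely, by Lemma~\ref{lem:dual}(ii) and Theorem~\ref{thm:main}(i), every limit of $\pi_0$-normal states of bounded mean energy belongs to a positive representation over $\omega_0$. In this sense the procedure of Haag and Kastler, carried out with bounded energy, gives exactly the sectors selected by Borchers' criterion.

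\section{Examples}\label{sec:ex}

\begin{ex}(The bound $q_0\le m$ is optimal.)
Take the neutral free scalar field of mass $m>0$, and let $\cA$ be the net of its local observables which are invariant under $\phi\mapsto-\phi$. The even part of Fock space carries the vacuum representation, with $\Spec(H_0)=\{0\}\cup[2m,\infty)$. The odd part carries an inequivalent irreducible representation over the same vacuum, with $\inf\Spec(H)=m$. So equality holds in Corollary~\ref{cor:moon}(iv), and its proof shows that every admissible shift has $q_0\ge m$. The constant $m$ in Corollary~\ref{cor:moon}(i),(ii) cannot be lowered either, since the proof of Theorem~\ref{thm:main}(iii) would then produce a smaller shift.
\end{ex}

\begin{ex}\label{ex:low}(Theorem~\ref{thm:exist} fails for $d\le2$.)
Let $d=2$, and let $\cA(O)$ be the local von Neumann algebras of the massless free scalar field in Fock space. The Fock vacuum is pure. Let $\phi$ be the time zero field, choose a real $h\in C_c^\infty(\R^2)$ with $\int h=1$, and put $A:=\exp(i\phi(h)^2)$. Choose a disc containing the supports of all translates $h_\by$ with $|\by|\le1$. Discs in the plane have capacity zero. So there are real $f_n\in C_c^\infty(\R^2)$ equal to $n$ on this disc, with $\int|\nabla f_n|^2\le2$.

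The coherent vector $\Psi_n$ with mean field $f_n$ and mean momentum zero has mean energy at most $1$. Hence $\|(\1-E_4)\Psi_n\|\le1/2$. For $0<|\by|\le1$,
\[ \la A\Psi_n,\alpha_\by(A)\Psi_n\ra=\big\la\Omega,\ e^{i(\phi(h_\by)^2-\phi(h)^2)}\,e^{2in\phi(h_\by-h)}\,\Omega\big\ra. \]
The time zero fields commute, and $\phi(h_\by-h)$ is a nondegenerate Gaussian variable. So this tends to $0$ as $n\to\infty$, by the Riemann--Lebesgue lemma. It follows that $\|(\alpha_\by(A)-A)E_4\|\ge\sqrt2-1$ for all these $\by$. Thus \eqref{eq:cross} fails, and the vacuum representation is not cross.

For $d=1$, assign to a double cone $O\subseteq\R^{1+1}$ the $C^*$-algebra generated by the above observables in $O\times\R$, and take $\by$ along the first axis.
\end{ex}

\begin{ex}(A net without a full host.)
For the local von Neumann algebras of the massless free field in $d=3$, the automorphisms $\phi\mapsto\phi+n$ turn the Fock vacuum into vacua $\omega_n$. With $A$ as above, the same calculation gives $\omega_n(A^*\alpha_\by(A))\to0$ for $\by\ne0$. So \eqref{eq:equi} fails and there is no full host. Each $\omega_n$ nevertheless has its own host, which carries all sectors over $\omega_n$.
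\end{ex}

\section{Discussion}

For $d\ge3$, the cross property is automatic for the factorial positive energy representations of a local net. The positive energy sectors over a given vacuum are the points of the spectrum of one $C^*$-algebra modulo shifts, and this algebra is built in the vacuum representation. The Fell topology and the ideal structure of $\cC_0$ thus become available for studying charges with long range fields.

The shift $q$ represents the energy--momentum of the compensating charge. We have not shown that this charge forms a conjugate sector. Nor have we shown that $q_0\ge m$ holds in general when $U$ is Borchers' minimal implementing group. That would be the equality of particle and antiparticle masses for arbitrary sectors. It would also be interesting to know whether the primitive ideals of $\cC_0$ distinguish the charge classes of \cite{BR14}.

\appendix

\section{A lemma on the logarithm}

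The integral formula in the following proof is known (cf.\ \cite{SBT17}).

\begin{lem}\label{lem:log}
Let $B$ be a smooth, positive and invertible operator, and let $\delta$ be one of the derivations $\delta_k$. If $\pm\delta(B)\le cB$, then $A:=\log B$ is smooth and $\|[A,\delta(A)]\|\le\pi c$.
\end{lem}

\begin{proof}
Smoothness follows from the holomorphic functional calculus. Write $\delta(B)=B^{1/2}ZB^{1/2}$, so that $\|Z\|\le c$. Put $\beta(t):=\pi/(2\cosh^2\pi t)$. Then
\[ \delta(A)=\int_0^\infty(B+\lambda)^{-1}B^{1/2}ZB^{1/2}(B+\lambda)^{-1}\,d\lambda=\int_\R\beta(t)\,e^{itA}Ze^{-itA}\,dt. \]
For $B$ with finite spectrum and arbitrary $Z$, the second equality reduces to
\[ \sqrt{bb'}\,\frac{\log b-\log b'}{b-b'}=\frac{u/2}{\sinh(u/2)}=\int_\R\beta(t)e^{itu}\,dt,\qquad u=\log(b/b'). \]
It follows for general $B$ by norm continuity. Integration by parts now gives
\[ [A,\delta(A)]=i\int_\R\beta'(t)\,e^{itA}Ze^{-itA}\,dt, \]
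and $\|\beta'\|_1=2\beta(0)=\pi$.
\end{proof}

\end{document}
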